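\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Multifield moduli of multiphase composites:\\
what the response to fewer fields determines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milgrom (1996) derived microstructure-independent determinant relations among the multifield moduli of two-phase composites, starting from the fact that these moduli are fixed by single-field responses. We treat three-dimensional composites and polycrystals of any number of phases, of any anisotropy. Suppose that the response of an isotropic composite is known in \emph{every} problem with $n$ fields. We find the exact number $p_n$ of moduli that remain free in a given problem with $N$ fields. Any $p_n+1$ moduli obey a determinant relation. Conversely, we construct isotropic laminates that agree in every $n$-field problem, while $p_n$ of their moduli range over an open set. For three generic phases all $N(N+1)/2$ moduli remain free whenever $n<N$. The case $n=1$ answers a question of Milton in the negative. The construction uses lamination to multiply matrices exactly, and so builds a polynomial identity of $n\times n$ matrices into a microstructure.
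\end{abstract}

\section{Introduction}

Let $N$ coupled potentials drive $N$ conserved fluxes through a composite. When there are two isotropic phases, one congruence diagonalizes both of their response matrices, $L_1$ and $L_2$. The problem then splits into $N$ conductivity problems (Straley 1981; Milgrom \& Shtrikman 1989). Milgrom (1996), extending Chen (1997), deduced that the response matrix of an isotropic composite has the form
\begin{equation}
L^*=\sum_{i=1}^N a_i\,L_1(L_1^{-1}L_2)^{k_i} \label{chen}
\end{equation}
for any distinct integers $k_i$. Hence any $N+1$ of its moduli obey a determinant relation in which the microstructure does not appear.

For more phases, Grabovsky, Milton \& Sage (2000) classified the rotation-invariant exact relations of three-dimensional multifield media. Their theory also gives the links among finitely many problems posed on one microstructure. It does not say what follows from an entire response \emph{function}, which can fix values that no finite list of responses fixes, as analytic continuation shows.

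Milgrom \& Milton (2016) showed that the multifield response depends only on certain weight and normalization matrices, which can be computed from the local fields of the single-field problem. Milton (2002, \S 29.2; 2016) asked whether, for three phases, these matrices can be recovered from the effective conductivity function. If they could, the reduction to one field that lies behind eq.~(\ref{chen}) would survive without any decoupling.

We show that in general they cannot, and that no fixed number of fields suffices. For every set of phases and every $n$ we determine exactly which part of $L^*$ is fixed, for all microstructures, by the response to $n$ fields.

The generalized expansion and determinant relations are given in \S 2, with the statement that they are complete. The lamination operations needed for completeness are developed in \S 3 and the matrix identities in \S 4. They are combined in \S 5. In \S 6 we bound the size of the undetermined part.

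\section{The expansion and the relations for any number of phases}

A \emph{problem} is a choice of the number of fields $N$ and of $m$ symmetric positive-definite $3N\times3N$ tensors $L_1,\dots,L_m$. We write such a tensor $F$ as nine $N\times N$ blocks $F_{ij}=F_{ji}^T$, where $i,j$ are space indices.

A \emph{composite} is a periodic arrangement of the phases, with grains in any orientation, or a sequence of such arrangements whose response converges in every problem. Hierarchical laminates are composites of the second kind; we call them \emph{finite} when their rank is finite. A composite is \emph{isotropic} if its response has the form $F_{ij}=L^*\delta_{ij}$ in every problem. Its \emph{$n$-field function} assigns the response $F$ to every problem with at most $n$ fields. For $n=0$ this carries no information.

Now fix one problem, the \emph{given} problem. Choose an isotropic finite laminate of phase 1 as reference (one is constructed in \S 3). If phase 1 is isotropic, the reference has the response of that phase. By a congruence in the field indices we make the response matrix of the reference equal to $I$.

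Let $\A$ be the real algebra, not necessarily containing $I$, generated by the matrices $(L_\mu)_{ij}-\delta_{ij}I$. It is closed under transposition, so Wedderburn's theorem applies. In a suitable orthonormal basis $\A$ consists of the block-diagonal matrices made of a zero block (possibly absent) and of blocks, possibly repeated, that range independently over simple algebras
\begin{equation}
\A_\alpha\cong M_{k_\alpha}(\R),\quad M_{k_\alpha}(\C)\quad\hbox{or}\quad M_{k_\alpha}(\Hq).
\end{equation}
Transposition corresponds to Hermitian conjugation. With $\nu_\alpha=1,2,4$ in the three cases, block $\alpha$ couples $N_\alpha=\nu_\alpha k_\alpha$ fields. Let $\I_n$ be the sum of the summands $\A_\alpha$ with $N_\alpha>n$. Its symmetric elements form a space of dimension
\begin{equation}
p_n=\sum_{\alpha:\,N_\alpha>n}\Big[k_\alpha+\tfrac12\nu_\alpha k_\alpha(k_\alpha-1)\Big]. \label{pn}
\end{equation}
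Let $P_1,\dots,P_{p_n}$ be a basis of this space. One can choose it among the $\I_n$-components of $w+w^T$, with $w$ a product of generators. It depends only on the phases.

The response of any composite is covariant under congruence and respects any decoupling of the fields (Milgrom 1990). So each $F_{ij}$ is block diagonal. It equals $\delta_{ij}I$ on the zero block, and on block $\alpha$ it is the response in an $N_\alpha$-field problem. By covariance that response commutes with every orthogonal matrix that commutes with $\A_\alpha$. Such matrices span the commutant of $\A_\alpha$, so the double commutant theorem gives
\begin{equation}
F_{ij}-\delta_{ij}I\in\A. \label{inA}
\end{equation}

For an isotropic composite, let $K_n$ be $L^*$ with the blocks having $N_\alpha>n$ replaced by zero. Thus $K_n$ is read off from finitely many values of the $n$-field function. Our result is that, for every given problem and every $n\ge0$:

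\medskip
a. \emph{Every isotropic composite has an expansion}
\begin{equation}
L^*=K_n+\sum_{i=1}^{p_n}a_iP_i. \label{exp}
\end{equation}

b. \emph{With $p=p_n$, any $p+1$ matrix slots $r_0s_0,\dots,r_ps_p$ satisfy}
\begin{equation}
\begin{vmatrix}
(L^*-K_n)_{r_0s_0}&\cdots&(L^*-K_n)_{r_ps_p}\\
(P_1)_{r_0s_0}&\cdots&(P_1)_{r_ps_p}\\
\vdots&&\vdots\\
(P_p)_{r_0s_0}&\cdots&(P_p)_{r_ps_p}
\end{vmatrix}=0. \label{det}
\end{equation}

c. \emph{There is a family of isotropic laminates, all with the same volume fractions and the same $n$-field function, whose coefficients $(a_1,\dots,a_{p_n})$ cover a non-empty open set in $\R^{p_n}$.}

d. \emph{If every block with $N_\alpha>n$ also has $k_\alpha>n$, these laminates can be taken finite. This holds, in particular, when all blocks are real.}
\medskip

Statement a.\ is contained in eq.~(\ref{inA}), and b.\ follows from a. Both keep their form when the congruence is undone. They, and the case $n=0$ of c.\ and d., are essentially consequences of the work cited in \S 1. The new content is c.\ and d.\ for $n\ge1$.

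By eq.~(\ref{det}), any $p_n$ moduli whose minor is non-zero determine all the others linearly, once $K_n$ is known. By c., fewer than $p_n$ moduli never suffice, even together with the volume fractions and the whole $n$-field function, because a linear map of rank less than $p_n$ is not injective on an open set. No assumption is made here on the form of the formula. In particular,

\begin{quote}
\emph{the $n$-field function determines $L^*$ for all isotropic composites if and only if a congruence splits the given problem into groups of at most $n$ fields.}
\end{quote}

For two isotropic phases $\A$ is generated by one symmetric matrix, so every $N_\alpha=1$. Then $p_0$ is the number of distinct eigenvalues of $L_1^{-1}L_2$ other than 1, and $p_1=0$. This is the situation of eq.~(\ref{chen}).

Take instead three isotropic phases, with $L_1=I$, with $L_2$ diagonal and non-degenerate, and with no zero entry in $L_3$. For $N\ge2$ they give $\A=M_N(\R)$, so
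\begin{equation}
p_n=N(N+1)/2\qquad\hbox{for every } n<N.
\end{equation}
Thus for every $n$ there are two finite isotropic three-phase laminates that agree in all $n$-field problems and differ in an $(n+1)$-field problem. The same is true for polycrystals of one biaxial crystal with these three principal matrices.

\section{Sums and products by lamination}

Let $e_1,e_2,e_3$ be the coordinate directions. Lamination with normal $e_k$ averages the quantities
\begin{equation}
F_{kk}^{-1},\qquad F_{ik}F_{kk}^{-1},\qquad F_{ij}-F_{ik}F_{kk}^{-1}F_{kj}\qquad(i,j\ne k) \label{lam}
\end{equation}
over the layers (Backus 1962; Milton 2002, Ch.~9). Write $R_kF$ for the mirror image of $F$ in the plane normal to $e_k$. It reverses the signs of $F_{ik}$ and $F_{ki}$ for $i\ne k$. Space inversion does not change $F$, so mirror images and permutations of the axes can all be produced by rotations.

Call a composite \emph{monoclinic} if $F_{13}=F_{23}=0$ in every problem. Its \emph{diagonal} is $(d_1,d_2,d_3)=(F_{11},F_{22},F_{33})$ and its \emph{cross block} is $x=F_{12}$. These are functions of the problem. Laminating any $F$ with $R_3F$, in equal parts and with normal $e_3$, gives a monoclinic composite with cross block
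\begin{equation}
F_{12}-F_{13}F_{33}^{-1}F_{32}. \label{mono}
\end{equation}
The geometry of the next four constructions does not depend on the problem, so their formulae hold in all problems at once.

\paragraph{Sums.}
Let $G_1,\dots,G_r$ be monoclinic, with cross blocks $x_1,\dots,x_r$, and let $|\tau_i|\le1$. With normal $e_3$, laminate the $G_i$ in fractions $(1+\tau_i)/2r$ and the $R_1G_i$ in fractions $(1-\tau_i)/2r$. By (\ref{lam}) the result is monoclinic, with cross block
\begin{equation}
x(\tau)=\frac1r\sum_i\tau_ix_i. \label{sum}
\end{equation}
Its diagonal and its volume fractions do not depend on $\tau$. The constant multiples of cross blocks therefore form a linear space $\X$, and those of finite laminates form a subspace $\X_f$. Both are closed under transposition, since we may exchange axes 1 and 2.

\paragraph{Products.}
Let $F$ and $F'$ be monoclinic, with diagonals $d_i$, $d_i'$ and cross blocks $x$, $x'$. Exchange axes 2 and 3 in $F$, which puts $x$ in position 13 and $d_2$ in position 33. Exchange axes 1 and 3 in $F'$, which puts $x'$ in position 32 and $d_1'$ in position 33. Laminate the two in equal parts with normal $e_3$. By (\ref{lam}) the result $S$ has
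\[
S_{33}=2(d_2^{-1}+d_1'^{-1})^{-1},\qquad
S_{13}=\tfrac12xd_2^{-1}S_{33},\qquad
S_{32}=\tfrac12S_{33}d_1'^{-1}x'.
\]
The combination (\ref{mono}) vanishes in both layers, and hence in $S$. Therefore
\begin{equation}
S_{12}=S_{13}S_{33}^{-1}S_{32}=\tfrac12\,x\,(d_2+d_1')^{-1}x'. \label{prod}
\end{equation}
Now laminate $S$ with $R_3S$ in equal parts, this time with normal $e_1$. The two layers have the same blocks 11 and 12, and opposite blocks 13 and 23. By (\ref{lam}) the result is monoclinic and has the cross block (\ref{prod}). We denote it by $F\circ F'$.

\paragraph{Isotropic composites.}
Laminating a monoclinic $F$ with $R_1F$, in equal parts and with normal $e_1$, gives
\[
\diag(b_1,b_2,b_3)=\diag(d_1,\;d_2-x^Td_1^{-1}x,\;d_3).
\]
We average the three blocks in the manner of Schulgasser (1977). First laminate in equal parts, with normal $e_1$, with the copy in which axes 2 and 3 are exchanged. This gives $\diag(b_1,b,b)$, where $b=(b_2+b_3)/2$. Next laminate one part of this with two parts of $\diag(b,b_1,b)$, with normal $e_3$. This gives $\diag\big((b_1+2b)/3,(2b_1+b)/3,b\big)$. Repeating the first step gives an isotropic composite with
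\begin{equation}
L^*=\tfrac13\big(d_1+d_2+d_3-x^Td_1^{-1}x\big). \label{iso}
\end{equation}
Applied to phase 1, after the step (\ref{mono}), this supplies the reference used in \S 2.

\paragraph{Words.}
Let $X_1,\dots,X_r$ be finite monoclinic laminates with cross blocks $x_1,\dots,x_r$, and fix a length $D$. We claim that there are positive-definite matrix functions $M_1,\dots,M_{D-1}$ and $M$ such that, for all $i_1,\dots,i_D$,
\begin{align}
x_{i_1}M_1x_{i_2}M_2\cdots M_{D-1}x_{i_D}&\in\X_f, \label{wf}\\
x_{i_1}M\,x_{i_2}M\cdots M\,x_{i_D}&\in\X. \label{wi}
\end{align}
What matters is that the inserted factors do not depend on the indices.

Let $u$ run over the words of length $1,\dots,D$ in the letters $1,\dots,r$, and let $\omega$ be the number of these words. For $t=0,1,\dots$ we build monoclinic laminates $F^t_u$ whose diagonal $(d^t_1,d^t_2,d^t_3)$ does not depend on $u$. Start with $F^0_u=X_1$ for all $u$. Given stage $t$, put $G_i=X_i$ for a single letter $i$, and $G_{ui}=F^t_u\circ F^t_i$ for a longer word $ui$. Let $F^{t+1}_u$ be the laminate (\ref{sum}) of all $\omega$ composites $G_v$, with $\tau_u=1$ and every other $\tau_v=0$.

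With $M_t=(d_1^t+d_2^t)^{-1}$, eqs.~(\ref{sum}) and (\ref{prod}) give for the cross blocks
\begin{equation}
y_i^{t+1}=\frac{x_i}{\omega},\qquad y^{t+1}_{ui}=\frac1{2\omega}\,y^t_uM_t\,y^t_i. \label{rec}
\end{equation}
By induction, for a word of length $D$ the block $y_u^D$ is $\omega^{-1}(2\omega^2)^{1-D}$ times the product in (\ref{wf}). This proves (\ref{wf}).

For (\ref{wi}) we let $t\to\infty$, obtaining a self-repeating laminate (compare Nesi \& Milton 1991). Copies of stage $t$ occupy a fraction $1-r/\omega$ of each member of stage $t+1$. Hence $F_u^{t+s}$ differs from $F^t_u$ only in the material that fills a fraction $(1-r/\omega)^t$.

Now consider two periodic media $L$, $L'$ with eigenvalues in a fixed compact positive interval, which differ on a volume fraction $\theta$. Their responses differ by at most $C\theta^\gamma$, where $C,\gamma>0$ do not depend on the geometry. Indeed, the difference of their energies is $\av{E\cdot(L-L')E'}$, with $E$, $E'$ the local fields, and these are bounded in $L^q$ for some $q>2$ by the estimate of Meyers (1963). The bound passes to limits of periodic media.

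So $F^t_u$ converges in every problem, locally uniformly in the phases, and a diagonal sequence makes the limit a composite. In the limit eq.~(\ref{rec}) reads $y_i=x_i/\omega$ and $y_{ui}=y_uMy_i/2\omega$, with $M=\lim M_t$. This proves (\ref{wi}).

\paragraph{The available cross blocks.}
Lastly we show that
\begin{equation}
\hbox{in the given problem the values of $\X_f$ fill $\A$.} \label{span}
\end{equation}
The argument follows Grabovsky, Milton \& Sage (2000) and uses their classification, restated as Theorem 3.1 of Grabovsky (2012). That theorem concerns a rotation-invariant space $\Pi$ of symmetric $3N\times3N$ matrices which contains $K(I\otimes A)K$ for every $K\in\Pi$ and every symmetric traceless $3\times3$ matrix $A$. It says that $\Pi$ consists of all the symmetric matrices whose blocks lie in some associative algebra $\mathcal B=\mathcal B^T$.

For a unit vector $e$ put $\Gamma_e=I\otimes ee^T$ and
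\[
T_e(F)=(F-I)\big[I+\Gamma_e(F-I)\big]^{-1}.
\]
Lamination with normal $e$ averages $T_e$ (Milton 1990). The values of $T_e$ on finite laminates thus form a convex set, which contains 0 because of the reference. Let $\Pi_e$ be its span. If $K$ is in the set, so is $sK$ for $0\le s\le1$, and the corresponding laminate has
\[
T_{e'}=sK-s^2K(\Gamma_{e'}-\Gamma_e)K+O(s^3).
\]
The first-order term shows that $\Pi_e=\Pi$ does not depend on $e$, so $\Pi$ is rotation invariant. The second-order term shows that $K(\Gamma_{e'}-\Gamma_e)K\in\Pi$. This holds on a convex set that spans $\Pi$ and contains 0, hence for all $K\in\Pi$. The differences $\Gamma_{e'}-\Gamma_e$ span the matrices $I\otimes A$, so the classification applies.

For $K=T_e(L_\mu)$ we have $L_\mu-I=(I-K\Gamma_e)^{-1}K$, and the inverse is a polynomial in $K\Gamma_e$. So the blocks of $L_\mu-I$ lie in $\mathcal B$, and $\A\subset\mathcal B$. The 12 block of $T_{e_3}(F)$ is the cross block (\ref{mono}), so the values of $\X_f$ include $\mathcal B$. They lie in $\A$ by eq.~(\ref{inA}), which proves (\ref{span}).

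\section{Identities obeyed by $n$ fields}

Let $N_\alpha>n\ge1$ and write $k=k_\alpha$. We need a polynomial, in several matrices and their transposes, that vanishes on all real $n\times n$ matrices but not on $\A_\alpha$. We use the Capelli polynomial (see Rowen 1980)
\begin{equation}
C(z_1,\dots,z_q;y_0,\dots,y_q)=\sum_\sigma\sgn(\sigma)\,y_0z_{\sigma(1)}y_1z_{\sigma(2)}\cdots z_{\sigma(q)}y_q. \label{cap}
\end{equation}
It vanishes when the $z_j$ are linearly dependent.

Conversely, represent $\A_\alpha$ by complex matrices, of size $k$ in the real and complex cases and of size $2k$ in the quaternionic case. Over $\C$ it spans all matrices of that size. Suppose that $z_1,\dots,z_q\in\A_\alpha$ are independent over $\C$. For the matrix units $y_0=E_{1r_1}$, $y_i=E_{s_ir_{i+1}}$, $y_q=E_{s_q1}$ we get
\[
C=\det\big[(z_j)_{r_is_i}\big]\,E_{11}.
\]
This is a determinant of the kind used by Milgrom (1996), and it is non-zero for some choice of slots. By linearity in each $y_i$, we have $C\ne0$ for some $y_i\in\A_\alpha$.

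It remains to choose polynomials $z_j$ that are always dependent for $n$ fields but can be independent in $\A_\alpha$. Below, $\kappa=z-z^T$ and $\kappa'=z'-z'^T$.

\emph{Real block, $n<k$.} Take $z,z^2,\dots,z^k$. For $n$ fields they are dependent by the Cayley--Hamilton theorem. They are independent for $z=\diag(1,\dots,k)$.

\emph{Complex block, $n<2k$.} Take $\kappa,\kappa^3,\dots,\kappa^{2k-1}$. A real skew $n\times n$ matrix is diagonalizable and has at most $k-1$ pairs of non-zero eigenvalues $\pm i\theta_j$. So $\kappa\prod_j(\kappa^2+\theta_j^2)=0$, which is a dependence. The powers are independent for $\kappa=i\diag(1,\dots,k)$.

\emph{Quaternionic block, $n<4k$.} Take $(\kappa\kappa')^j$ for $j=1,\dots,2k$. We use the classical degeneracy of a product of two skew matrices (Drazin 1952). For skew matrices of size $4k$, with $\kappa$ invertible,
\[
\chi(\lambda)=\Pf(\lambda\kappa^{-1}-\kappa')/\Pf(\kappa^{-1})
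\]
is monic of degree $2k$, and $\chi(\lambda)^2=\det(\lambda-\kappa\kappa')$. For skew $S$ the matrix $\Pf(S)S^{-1}$ is polynomial in the entries of $S$. Hence $\chi(\lambda)(\lambda-\kappa\kappa')^{-1}$ is polynomial in $\lambda$, and $\chi(\kappa\kappa')=0$. By continuity such a $\chi$ exists for singular $\kappa$ too.

Pad the $n\times n$ matrices with zeros to size $4k$. Their product is then singular, so $\chi(0)=0$, and $\chi(\kappa\kappa')=0$ is the required dependence. In $M_k(\Hq)$ take $\kappa={\bf i}\,I$ and $\kappa'=({\bf i}+{\bf j})\diag(1,\dots,k)$. As a complex matrix $\kappa\kappa'$ has the $2k$ distinct non-zero eigenvalues $l(-1\pm i)$, $l=1,\dots,k$. So its powers are independent.

In each case we substitute into (\ref{cap}) and polarize fully in $z$ and $z'$. This gives a multilinear polynomial $f_\alpha$, in its variables and their transposes, that vanishes on $M_n(\R)$ and not on $\A_\alpha$. Each of its terms begins with $y_0$ and ends with $y_q$, so its values on $\A$ span a two-sided ideal. That ideal has a non-zero component in the simple summand $\A_\alpha$, and therefore contains it.

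\section{Completeness of the relations}

Statement c.\ follows once we know that
\begin{equation}
\begin{gathered}
\hbox{every element of $\I_n$ is the value, in the given problem,}\\
\hbox{of a member of $\X$ that vanishes in all $n$-field problems.}
\end{gathered} \label{key}
\end{equation}
To see this, choose monoclinic laminates whose cross blocks vanish in all $n$-field problems and form a basis of $\I_n$ in the given one. Combine them as in (\ref{sum}), and make the result isotropic as in (\ref{iso}). We get
\begin{equation}
L^*(\tau)=L^*(0)-\tfrac13\,x(\tau)^Td_1^{-1}x(\tau). \label{fam}
\end{equation}
The volume fractions do not depend on $\tau$. Neither does the $n$-field function, because $x(\tau)=0$ in every $n$-field problem. (A problem with fewer fields becomes one with $n$ when uncoupled fields are added.)

In the given problem $x(\tau)$ covers a neighbourhood of 0 in $\I_n$. Let $h\in\I_n$ be symmetric, positive semidefinite and small. Since $d_1\in I+\A$, the matrix $x=\sqrt3\,d_1^{1/2}h^{1/2}$ lies in that neighbourhood, and it gives $L^*=L^*(0)-h$. The set of such $h$ has non-empty interior among the symmetric elements of $\I_n$. This is c. If (\ref{key}) holds with $\X_f$ in place of $\X$, the same argument gives d.

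For $n=0$, statement (\ref{key}) with $\X_f$ is just (\ref{span}). So c.\ and d.\ hold for $n=0$.

Now let $n\ge1$ and fix $\alpha$ with $N_\alpha>n$. By (\ref{span}) there is a list $x_1,\dots,x_r$ of cross blocks of finite laminates, closed under transposition, whose values span $\A$. Let $D$ be the degree of $f_\alpha$, take $M$ from (\ref{wi}), and put $\xi_i=M^{1/2}x_iM^{1/2}$. Each of the functions
\begin{equation}
M^{-1/2}f_\alpha(\xi_{i_1},\dots,\xi_{i_D})M^{-1/2} \label{pi}
\end{equation}
is a linear combination of the words (\ref{wi}) with constant coefficients. It therefore belongs to $\X$, and by \S 4 it vanishes in every $n$-field problem.

In the given problem $M^{\pm1/2}\in\R I+\A$, by eq.~(\ref{inA}). Multiplication by these matrices maps each summand of $\A$ onto itself. So the $\xi_i$ span $\A$, and the values of (\ref{pi}) span a space that contains $\A_\alpha$. Doing this for each $\alpha$ proves (\ref{key}), and hence c.

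For d.\ we must manage with the unequal factors in (\ref{wf}). Suppose that $k=k_\alpha>n$. By the case $n=0$ there is an isotropic finite laminate $B$ whose response has $k$ distinct eigenvalues $\lambda_1,\dots,\lambda_k$ in block $\alpha$, none equal to 1. Laminate $B$, in fraction $s$, with the reference, using the normal $(e_1+e_2)/\sqrt2$. The result is monoclinic. Its cross block $z_s$ is half the harmonic mean of the two response matrices minus half their arithmetic mean.

Fix distinct $s_1,\dots,s_k$ in $(0,1)$. In any $n$-field problem one congruence diagonalizes all the $z_{s_j}$. They are then linearly dependent, exactly as in the derivation of eq.~(\ref{chen}). In the given problem $z_s=g_s(B)$, where
\begin{equation}
g_s(\lambda)=-\frac{s(1-s)(\lambda-1)^2}{2[s+(1-s)\lambda]}. \label{gs}
\end{equation}
Up to non-zero row and column factors, $[g_{s_j}(\lambda_i)]$ is a Cauchy matrix, and so is non-singular. The $z_{s_j}$ are therefore independent over $\C$ in block $\alpha$.

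Apply (\ref{wf}) to the letters $x_i$ and $z_{s_j}$, with $D=2k+1$. It shows that $\X_f$ contains
\[
C\big(z_{s_1},\dots,z_{s_k};\;x_{i_0}M_1,\;M_2x_{i_1}M_3,\;\dots,\;M_{2k}x_{i_k}\big)
\]
for all $i_0,\dots,i_k$. These functions vanish in every $n$-field problem. In the given problem each of the last $k+1$ arguments runs independently over a set that spans $\A$. The values therefore span an ideal, which contains $\A_\alpha$ by \S 4. This proves (\ref{key}) with $\X_f$, and hence d.

For $n=1$ there is a short explicit example. Take three isotropic phases. Laminate $L_1$ and $L_2$ in equal parts with normal $(e_1+e_2)/\sqrt2$. This gives $d_1=d_2=u$ and a cross block $v$, where $u+v$ and $u-v$ are the harmonic and arithmetic means. Laminate the result with $L_3$ in equal parts with normal $e_1$. By (\ref{lam}) the cross block becomes $x=L_3(u+L_3)^{-1}v$. For one field $x-x^T$ vanishes identically. For two fields,
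\[
L_1=I,\quad L_2=\begin{pmatrix}1&0\\0&3\end{pmatrix},\quad
L_3=\begin{pmatrix}2&1\\1&2\end{pmatrix}
\quad\hbox{give}\quad
x-x^T=\frac1{41}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Use the cross blocks $x$ and $x^T$ in (\ref{fam}), once with $\tau=(0,0)$ and once with $\tau=(1,-1)$. The two isotropic finite laminates have the same conductivity function $\sigma^*(\sigma_1,\sigma_2,\sigma_3)$, while their two-field response matrices differ by a positive-definite matrix. So that function does not determine the weight and normalization matrices. An antisymmetric cross coupling in three-phase composites, with no single-field counterpart, is also the subject of Nam (2026).

\section{The size of the undetermined part}

Although the $n$-field function does not fix $L^*$, it confines it closely when $n$ is large. Take isotropic phases, put $Z_\mu=(L_\mu-I)(L_\mu+I)^{-1}$, and suppose that $\|Z_\mu\|\le\rho<1$. The normalization of \S 2 is not needed here. Define $Z^*$ in the same way from the response tensor. Then any two composites with the same $n$-field function satisfy
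\begin{equation}
\|Z^*-Z^{*\prime}\|\le2\rho^{2n}, \label{bound}
\end{equation}
whatever the numbers of fields and of phases.

We use an expansion of the type introduced by Eyre \& Milton (1999). In a periodic medium let $\Upsilon$ act as 0 on constant fields, as $-1$ on gradients of periodic potentials, and as $+1$ on divergence-free fields of mean zero. If $J$ is the flux and $E$ the field, then $Q=J-E$ and $P_0=\av{J+E}$ satisfy
\[
Q=Z(P_0+\Upsilon Q),\qquad \av Q=Z^*P_0.
\]
Replace $Z$ by $\zeta Z$, with $\zeta$ complex and $|\zeta|<1/\rho$. Then
\[
Z^*(\zeta)=\sum_{j\ge1}\zeta^j\av{Z(\Upsilon Z)^{j-1}}
=\sum_{j\ge1}\zeta^j\sum_{\mu_1,\dots,\mu_j}Z_{\mu_1}\cdots Z_{\mu_j}\otimes c_{\mu_1\dots\mu_j},
\]
where the $3\times3$ matrices $c$ depend only on the geometry. From $\|Q\|^2\le|P_0|^2+\|Q\|^2-|\av Q|^2$ we get $\|Z^*(\zeta)\|\le1$. The $c$'s are bounded, so both facts pass to limits of periodic media.

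Suppose that the two composites differ in some $c$ of order $j<2n$. Taking one space component and polarizing, we obtain a non-zero multilinear polynomial of degree $j$ that vanishes on symmetric $n\times n$ matrices. The standard staircase argument excludes this. Substitute the first $j$ of
\[
E_{11},\quad E_{12}+E_{21},\quad E_{22},\quad E_{23}+E_{32},\quad\dots,\quad E_{nn}
\]
in the order of some monomial that occurs. Only that order gives a product with a non-zero first row, so the polynomial does not vanish. Thus $Z^*(\zeta)-Z^{*\prime}(\zeta)$ vanishes to order $2n$ at the origin, and the Schwarz lemma gives (\ref{bound}).

The exponent in (\ref{bound}) cannot be raised above $4n$. Take $n+1$ fields and the $2n+1$ phases $I$ and $I+\epsilon Y_\mu$, $\mu=1,\dots,2n$. Equation (\ref{gs}) with $s=1/2$ gives cross blocks $x_\mu=-\epsilon^2Y_\mu^2/8+O(\epsilon^3)$. By (\ref{wi}), some monoclinic laminate has a cross block proportional to
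\[
\sum_\sigma\sgn(\sigma)\,x_{\sigma(1)}Mx_{\sigma(2)}\cdots Mx_{\sigma(2n)}.
\]
This vanishes in every $n$-field problem, because the alternating product of $2n$ matrices of size $n$ is zero (Amitsur \& Levitzki 1950). For the present phases $M=I/2+O(\epsilon)$. Squares span the symmetric matrices, so the staircase argument shows that the sum is of exact order $\epsilon^{4n}$ for suitable $Y_\mu$. The laminate and its image under $R_1$ then have the same $n$-field function and differ at that order.

Two limits of these results should be noted. The families in c.\ are specially built: they exclude any formula valid for all microstructures, but do not decide whether a generic microstructure has its multifield response fixed by its conductivity function. Also, the product (\ref{prod}) uses all three directions of space. In the plane, duality gives further relations, and the count (\ref{pn}) does not apply.

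\end{document}
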